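\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\tf}{\tau_{\rm f}}
\DeclareMathOperator*{\ext}{ext}

\title{Primordial non-Gaussianity to all orders\\ in extended Liouville theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extended Liouville theory is a 1+1d model of the scalar sector of inflationary perturbations, whose three-point function is known at lowest order in slow roll. We compute all of its tree-level $N$-point functions, with gravitational interactions included in full. For an exponential potential the answer is a closed formula, exact in the slow roll parameter $\epsilon$ and free of time integrals. A deformation of the potential is included at first order, and this determines the leading term of every $N$-point function for a general slow roll potential. We give compact expressions for the four-point function, for an infinite family of higher correlators, and for the three-point function to all orders in $\epsilon$ and first order in $\eta$.
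\end{abstract}

\section{Introduction}

The predictions of an inflationary model are encoded in the correlation functions of the curvature perturbation $\zeta$. In canonical single field inflation their non-Gaussian part is largely gravitational in origin, and it becomes harder to compute with each additional leg. The three-point function was found in \cite{Maldacena}, and the four-point function at lowest order in slow roll in \cite{SLS,SSV}. Results for many legs are available in limits where metric fluctuations decouple \cite{LP,Celoria,CRTY}. Most recently, Cotler, Ivo and Maldacena showed that on a linear potential, when Newton's constant is sent to zero at fixed amplitude of fluctuations, the distribution of $\zeta$ is Gaussian even for large $\zeta$ \cite{CIM}. Our concern is with the gravitational interactions that these limits remove.

Two dimensions is a natural place to look for them in closed form. Timelike Liouville gravity has inflating solutions \cite{DCM}, and its wavefunctions are under active study \cite{ABM,AHK}. Martinec and Moore \cite{MM} introduced a generally covariant extension whose perturbations are in one-to-one correspondence with the scalar perturbations of 4d Einstein gravity. Moore \cite{Moore} then derived the cubic action of this model, and computed the tree-level three-point function at lowest order in slow roll. To our knowledge no higher correlator of the model has been obtained.

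In this paper we extend the result of \cite{Moore} to any number of legs, and beyond the slow roll approximation. Section \ref{reviewsec} reviews the model. In section \ref{wavesec} we specialize to an exponential potential, for which a field redefinition of \cite{MM} makes the equations of motion solvable. We impose the constraints and the Bunch-Davies condition, locate the final slice, and obtain the tree-level probability distribution of $\zeta$ to all orders. It describes a Gaussian field which is read off in a fluctuating coordinate.

In section \ref{Nptsec} this distribution is turned into a formula for the $N$-point function, equation \eqref{main}. The formula is a polynomial in $1/\epsilon$, so the slow roll expansion terminates at every $N$. We reduce it to a compact form for $N=4$, and for all $N$ when one momentum points against all the others.

Section \ref{generalsec} treats other potentials. We include a deformation of the exponential at first order, and show that this is enough to give the leading term of every $N$-point function in generic slow roll inflation. The three-point function of \cite{Moore} is recovered as the first case, with one sign corrected, together with its corrections of order $\epsilon^m\eta$ for all $m$.

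All results are at tree level, in the Bunch-Davies state, and for generic momenta.

\section{Extended Liouville theory}\label{reviewsec}

This section collects what we need from \cite{MM,Moore}, and describes the observable in a way that can be used in any gauge.

\subsection{Action, constraints, and background}

The theory coupled to an inflaton has action\footnote{The normalization is that of \cite{Moore}, whose inflaton $X$ and potential $\mathcal V$ are related to ours by $\sigma=\gamma X/2$ and $U=\Lambda+\gamma^2\mathcal V/4$.}
\begin{equation}\label{action}
\cS=\frac{2}{\gamma^2}\int\sqrt{-g}\,\Bigl[-(\nabla\chi)^2-R\chi-(\nabla\sigma)^2-U(\sigma)\Bigr]
\end{equation}
where $\chi$ is an auxiliary scalar and $\gamma^2$ counts loops. In conformal gauge we write $ds^2=e^{2\phi}(-d\tau^2+dy^2)$ and $\Theta=\chi+\phi$, so that
\begin{equation}\label{confaction}
\cS=\frac{2}{\gamma^2}\int d\tau\,dy\,\Bigl[(\partial\phi)^2-(\partial\Theta)^2-(\partial\sigma)^2-e^{2\phi}U(\sigma)\Bigr]
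\end{equation}
The traceless part of the metric equations of motion must be imposed separately. With $\partial_\pm$ the derivatives with respect to $y\pm\tau$, it gives the two constraints
\begin{equation}\label{constraints}
(\partial_\pm\phi)^2-(\partial_\pm\Theta)^2-(\partial_\pm\sigma)^2-\partial_\pm^2(\phi-\Theta)=0
\end{equation}

Homogeneous backgrounds carry a tilde, and a prime stands for $\partial_\tau$. As in \cite{Moore}, we consider backgrounds with $\tilde\Theta=0$. They obey $\tilde\phi''=e^{2\tilde\phi}U$ and $\tilde\phi'^2-\tilde\phi''=\tilde\sigma'^2$. In terms of the Hubble parameter $H=e^{-\tilde\phi}\tilde\phi'$, these equations give
\begin{equation}\label{friedmann}
\epsilon_H\equiv-\frac{d\log H}{d\tilde\phi}=\Bigl(\frac{d\tilde\sigma}{d\tilde\phi}\Bigr)^2~,\qquad U=H^2(1-\epsilon_H)
\end{equation}
The second slow roll parameter is $\eta=d\log\epsilon_H/d\tilde\phi$. We take $\tilde\sigma$ to increase with time, and reserve the symbol $\epsilon$ for a constant.

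\subsection{Curvature perturbation and tree-level correlators}\label{obssec}

Constant inflaton gauge uses slices of constant $\sigma$, and a spatial coordinate $x$ for which $\chi+\frac12\log g_{xx}=0$. The curvature perturbation is defined there by $g_{xx}=e^{2\tilde\phi+2\zeta}$. Let $\cN(\sigma)$ count e-folds along the background, $\cN(\tilde\sigma)=\tilde\phi$, and let $d\ell$ be proper length along a slice. The gauge condition and the definition of $\zeta$ are then equivalent to
\begin{equation}\label{covariant}
\zeta=-\chi-\cN(\sigma)~,\qquad dx=e^{\chi}\,d\ell
\end{equation}
Thus $\zeta$ is a spacetime scalar. The observable is this scalar on a late slice $\sigma=\sigma_{\rm f}$, as a function of arclength in the metric $e^{2\chi}g$. Its connected correlators are written
\begin{equation}
\langle\zeta_{k_1}\cdots\zeta_{k_N}\rangle_{\rm c}=2\pi\,\delta\Bigl(\sum k_i\Bigr)\,G_N(k_1,\dots,k_N)~,\qquad K\equiv\frac12\sum|k_i|
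\end{equation}
where the momenta are real numbers of either sign.

We compute them from the wavefunction, as in \cite{Maldacena}. At tree level $\Psi[\zeta]=e^{i\cS_{\rm cl}}$. The action is evaluated on the complex solution which has the profile $\zeta(x)$ on the final slice, and whose perturbations decay as $\tau\to-\infty(1-i\varepsilon)$. The generating functional of the tree-level $G_N$ is
\begin{equation}\label{W}
\cW[J]=\ext_{\zeta}\Bigl(\int dx\,J\zeta-I[\zeta]\Bigr)~,\qquad I=2\,{\rm Im}\,\cS_{\rm cl}
\end{equation}
A change of $\zeta(x)$ raises $\frac12\log g_{xx}$ and lowers $\chi$ by equal amounts, so the momentum conjugate to $\zeta$ is $\pi_\phi-\pi_\chi$. For the metric $e^{2\phi}[-(N^\tau d\tau)^2+(dx+N^xd\tau)^2]$, the momenta given in \cite{Moore} combine into
\begin{equation}
\pi_\phi-\pi_\chi=-\frac{4}{\gamma^2N^\tau}\bigl(\phi'-N^x\px\phi-\px N^x\bigr)=-\frac{4}{\gamma^2}\sqrt{g_{xx}}\;\cK
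\end{equation}
where $\cK$ is the extrinsic curvature of the slice. The Hamilton-Jacobi relation therefore takes the covariant form
\begin{equation}\label{HJ}
\delta\cS_{\rm cl}=-\frac{4}{\gamma^2}\int d\ell\;\cK\,\delta\zeta
\end{equation}

To obtain $G_N$ it is enough to take a superposition of $N$ plane waves, and keep terms at most linear in each amplitude. We assume the momenta are generic, meaning that no proper subset sums to zero. Every expansion below then has finitely many terms, inverse spatial derivatives are unambiguous, and we may integrate by parts in space.

\section{Power law inflation and its wavefunction}\label{wavesec}

We now solve the boundary value problem of section \ref{obssec} for an exponential potential, which drives power law inflation \cite{LM}. The solution is built in conformal gauge, and \eqref{covariant} is used to read off the observable.

\subsection{Free field variables}

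With a suitable choice of origin for $\sigma$, the potential is
\begin{equation}\label{exppot}
U(\sigma)=\frac{e^{-2\sqrt\epsilon\,\sigma}}{1-\epsilon}~,\qquad 0<\epsilon<1
\end{equation}
It was observed in \cite{MM} that a linear field redefinition turns such a model into de Sitter Liouville gravity plus free matter. The combinations suited to our purpose are
\begin{equation}\label{redef}
\rho=\phi-\sqrt\epsilon\,\sigma~,\qquad \zeta=-\chi-\frac{\sigma}{\sqrt\epsilon}~,\qquad W=\Theta+\epsilon\zeta
\end{equation}
Two constants and one further combination of fields will recur:
\begin{equation}
c=\frac{\gamma^2}{8\epsilon}~,\qquad \lambda=\epsilon(1-\epsilon)~,\qquad Z=\Theta+\zeta=W+(1-\epsilon)\zeta
\end{equation}
The original fields are recovered from
\begin{equation}\label{inverse}
\phi=\frac{\rho-\epsilon Z}{1-\epsilon}~,\qquad \sigma=\frac{\sqrt\epsilon\,(\rho-Z)}{1-\epsilon}~,\qquad \phi-\Theta=\frac{\rho-W}{1-\epsilon}
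\end{equation}
Substituting in \eqref{confaction} and \eqref{constraints} gives
\begin{gather}
\cS=\frac{2}{\gamma^2(1-\epsilon)}\int d\tau\,dy\,\Bigl[(\partial\rho)^2-e^{2\rho}-(\partial W)^2-\lambda(\partial\zeta)^2\Bigr]\\
(\partial_\pm\rho)^2-\partial_\pm^2\rho=(\partial_\pm W)^2-\partial_\pm^2W+\lambda(\partial_\pm\zeta)^2\label{newconstraints}
\end{gather}
The background is $\rho=-\log(-\tau)$ with $W=\zeta=0$. It has $\epsilon_H=\epsilon$, $\eta=0$ and $\cN=\sigma/\sqrt\epsilon$. The field called $\zeta$ in \eqref{redef} is therefore the curvature perturbation \eqref{covariant}, and it obeys the free wave equation exactly. Its non-Gaussianity comes entirely from the relation between $x$ and $y$.

\subsection{Bunch-Davies solution}\label{BDsec}

We keep $\rho=-\log(-\tau)$, which uses up the residual conformal transformations and makes the left side of \eqref{newconstraints} vanish. For the free fields we take
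\begin{equation}\label{BD}
\zeta=e^{i\tau D}u(y)~,\qquad W=e^{i\tau D}w(y)~,\qquad D\equiv|\py|
\end{equation}
Let $u_+$ and $u_-$ be the parts of $u$ with positive and negative wavenumber, and likewise for other functions of $y$. Then $\zeta=u_+(y+\tau)+u_-(y-\tau)$, and the constraints become
\begin{equation}\label{chiral}
\cC_\pm\equiv\py^2w_\pm-(\py w_\pm)^2-\lambda(\py u_\pm)^2=0
\end{equation}
A product of positive wavenumber functions has positive wavenumber, so these equations determine $w$ from $u$ by iteration.

By \eqref{inverse}, the final slice is the curve $\tau=T(y)$ on which
\begin{equation}\label{slice}
T=\tf\,e^{-Z}~,\qquad dx=e^{\Theta}\sqrt{1-(\py T)^2}\;dy
\end{equation}
where $\tf<0$ is the time at which the background reaches $\sigma_{\rm f}$. In the late-time limit $\tf\to0^-$, the boundary data are
\begin{equation}\label{map}
\zeta(x(y))=u(y)~,\qquad \py x=e^{\theta}~,\qquad \theta\equiv w-\epsilon u
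\end{equation}
Given the profile $\zeta(x)$, equations \eqref{chiral} and \eqref{map} fix $u$, $w$ and $x-y$ uniquely. At each order, $u$ and $w$ are given by lower order terms, and $x-y$ then follows by integration. The equations are invariant under complex conjugation, so $u$, $w$ and $x(y)$ are real when $\zeta(x)$ is. At finite $\tf$ they receive complex corrections of order $\tf$.

Let us verify that this is the solution required in section \ref{obssec}. The coordinates of constant inflaton gauge are $\tau e^Z$ and the arclength $x$ along each slice. At any given order, their differences from $(\tau,y)$ are finite sums of terms $\tau^me^{iE\tau+iqy}$ with $E>0$. The same is then true of $\zeta$, the lapse and the shift in the new coordinates, so all perturbations decay as $\tau\to-\infty(1-i\varepsilon)$. There is only one such solution. Indeed, at the lowest order where two of them differ, the difference solves $\zeta_k''+k^2\zeta_k=0$, decays in the past, and vanishes on the final slice. It is therefore zero.

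\subsection{Late-time wavefunction}\label{latesec}

The extrinsic curvature of the curve $\tau=T(y)$ is given by
\begin{equation}
\cK\,d\ell=\Bigl[\phi'+\py T\,\py\phi+\frac{\py^2T}{1-(\py T)^2}\Bigr]dy=\frac{1}{1-\epsilon}\Bigl[\frac{1}{-T}-\epsilon Z'\Bigr]dy+O(\tf)
\end{equation}
The first term diverges at late times, so we must check that it has no finite imaginary part. Equation \eqref{slice} and $Z-\Theta=\zeta$ give
\begin{equation}\label{phase}
\frac{dy}{-T}=\frac{e^{\zeta(x)}\,dx}{-\tf}+O(\tf)
\end{equation}
Here $\zeta(x)$ is the prescribed real profile, so this term affects only the phase of $\Psi$. For the second term, we write the value of $Z$ at $\tau=0$ as $(1-\epsilon)f$, with
\begin{equation}\label{fdef}
f=u+\frac{w}{1-\epsilon}
\end{equation}
Then $Z'=i(1-\epsilon)Df$ by \eqref{BD}, and the imaginary part of \eqref{HJ} becomes
\begin{equation}\label{dI}
\delta I=\frac1c\int dy\;Df(y)\;\delta\zeta(x(y))
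\end{equation}

This equation can be integrated. For any increasing function $x(y)$, define $u$ and $w$ by \eqref{map}, and set
\begin{equation}\label{calI}
\cI=\frac{1}{2c}\int dy\,\Bigl(u\,Du+\frac1\lambda\,w\,Dw\Bigr)
\end{equation}
Consider first a change $\delta x=\xi\,\py x$ at fixed profile $\zeta(x)$. It induces $\delta u=\xi\py u$ and $\delta w=\py\xi+\xi\py w$. Using $Du=-i\py(u_+-u_-)$, and the same for $w$, we find
\begin{equation}
\delta\cI=\frac{1}{c\lambda}\int dy\;\xi\,\bigl(\lambda\,\py u\,Du+\py w\,Dw-\py Dw\bigr)=\frac{i}{c\lambda}\int dy\;\xi\,(\cC_+-\cC_-)
\end{equation}
Since $\cC_+$ and $\cC_-$ have wavenumbers of opposite sign, $\cI$ is stationary precisely when both constraints \eqref{chiral} hold. Consider next a change of profile at fixed $x(y)$. It induces $\delta u=\delta\zeta$ and $\delta w=\epsilon\,\delta\zeta$, and the variation of $\cI$ is the right side of \eqref{dI}. Hence, up to a constant,
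\begin{equation}\label{Ifinal}
I[\zeta]=\ext_{x(y)}\;\frac{1}{2c}\int dy\,\Bigl(u\,Du+\frac1\lambda\,w\,Dw\Bigr)~,\qquad u=\zeta\circ x~,\quad w=\log\py x+\epsilon u
\end{equation}
This is the tree-level distribution $|\Psi|^2=e^{-I}$, to all orders in $\zeta$ and $\epsilon$.

The replacement of conformal gauge constraints by an extremum over boundary parametrizations goes back to Douglas's solution of the Plateau problem \cite{Douglas}, and is familiar from string disk amplitudes \cite{MO}. A boundary reparametrization also carries the gravitational corrections to matter correlators in de Sitter JT gravity \cite{MTY,CJM}, where it has a local Schwarzian action. If $\epsilon\to0$ at fixed $c$, the extremum in \eqref{Ifinal} is at $x=y$ and $I=\frac{1}{2c}\int\zeta D\zeta$. This is the form taken on a line by the Gaussian functional of \cite{CIM}.

\section{$N$-point functions}\label{Nptsec}

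We next extract the correlators from \eqref{Ifinal}. The general formula is derived in section \ref{treesec}, simplified in sections \ref{oneminussec} and \ref{4ptsec}, and checked in section \ref{pointsec}.

\subsection{Sum over trees}\label{treesec}

Combining \eqref{W} with \eqref{Ifinal}, we must extremize over both $\zeta(x)$ and $x(y)$. This is the same as extremizing freely over $u$ and $w$, with $\zeta$ defined by \eqref{map}:
\begin{equation}\label{Wuw}
\cW[J]=\ext_{u,w}\Bigl(\int dx\,J\zeta-\cI[u,w]\Bigr)
\end{equation}
Now $\cI$ is quadratic, and every interaction is contained in the source term. The propagators of $u$ and $w$ are $c/|q|$ and $\lambda c/|q|$. Because $\lambda+\epsilon^2=\epsilon$, those of $u$ and $\theta=w-\epsilon u$ are
\begin{equation}\label{props}
\langle uu\rangle=\frac{\gamma^2}{8|q|}\,\frac1\epsilon~,\qquad \langle u\theta\rangle=-\frac{\gamma^2}{8|q|}~,\qquad \langle\theta\theta\rangle=\frac{\gamma^2}{8|q|}
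\end{equation}

The vertices come from the Fourier modes of $\zeta$. Integrating by parts and changing variable from $x$ to $y$,
\begin{equation}
\zeta_k=\frac{1}{ik}\int dy\;e^{-iky}\;\py u\;\exp\Bigl[-ik\,\py^{-1}\bigl(e^\theta-1\bigr)\Bigr]
\end{equation}
This is linear in $u$. Let $u$ have momentum $q_0$, and let $\theta$ be a sum of plane waves with momenta $q_1,\dots,q_m$. Each nonempty subset $B$ of these waves contributes a term to the exponent, with coefficient $-k/q_B$, where $q_B=\sum_{j\in B}q_j$. The part of the exponential which is linear in every wave is then a sum over set partitions $\Pi$ of $\{1,\dots,m\}$, and the vertex is
\begin{equation}\label{vertex}
V(q_0;q_1,\dots,q_m)=\frac{q_0}{k}\sum_{\Pi}\prod_{B\in\Pi}\Bigl(-\frac{k}{q_B}\Bigr)~,\qquad k=\sum_{j=0}^mq_j
\end{equation}
The first few are
\begin{equation}
V(q_0)=1~,\qquad V(q_0;q_1)=-\frac{q_0}{q_1}~,\qquad V(q_0;q_1,q_2)=\frac{q_0k}{q_1q_2}-\frac{q_0}{q_1+q_2}
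\end{equation}

The extremum \eqref{Wuw} is the sum of connected tree graphs. Each vertex carries one power of $J$, so $G_N$ is a sum over trees whose vertices are the labels $1,\dots,N$. Each vertex marks exactly one of its edges, namely the one attached to its $u$. We call a tree with such a choice of marks a marked tree $\cT$, and let $d(\cT)$ be the number of edges marked at both ends. There are $N-2d$ edges marked at one end, so the signs in \eqref{props} multiply to $(-1)^N$. The result is
\begin{equation}\label{main}
G_N=(-1)^N\Bigl(\frac{\gamma^2}{8}\Bigr)^{N-1}\sum_{\cT}\;\epsilon^{-d(\cT)}\prod_{{\rm edges}\ e}\frac{1}{|q_e|}\;\prod_{i=1}^NV_i
\end{equation}
The momentum which edge $e$ supplies to vertex $i$ is the sum of the $k_j$ that remain connected to $i$ when $e$ is cut. These momenta are the arguments of $V_i$, with that of the marked edge in the first slot.

There are $N$ marks on $N-1$ edges, so $1\le d\le\lfloor N/2\rfloor$. Therefore $G_N$ is a polynomial in $1/\epsilon$ of degree at most $\lfloor N/2\rfloor$, without a constant term. Its coefficients are piecewise rational functions of the momenta.

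For $N=2$ we find $G_2=c/|k|$. For $N=3$, a marked tree is specified by the leaf $j$ toward which the middle vertex points, and the other leaf $l$. Writing $s_j={\rm sign}\,k_j$,
\begin{equation}\label{G3exp}
G_3=\epsilon c^2\sum_{j\ne l}\frac{s_js_l}{k_l^2}=-\frac{2\epsilon c^2}{K^2}=-\frac{\gamma^4}{32\,\epsilon K^2}
\end{equation}
In the second step, only the momentum whose sign differs from the other two survives the sum over $l$. Multiplied by $2\pi$, this is the $\eta$-independent term in the three-point function of \cite{Moore}, where the total energy $2K$ is called $P$. That term is thus exact for power law inflation, as can also be seen from the cubic action of \cite{Moore}.

\subsection{One momentum of opposite sign}\label{oneminussec}

The sum \eqref{main} can be carried out for every $N=n+1$ when $k_1,\dots,k_n$ are positive and the last momentum is $-K$. This correlator is the coefficient of $j_1\cdots j_n\,e^{iKx}$ in the response of $\zeta$ to the source $J=\sum j_ie^{ik_ix}$. By \eqref{dI}, the equation $\delta I/\delta\zeta=J$ reads
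\begin{equation}\label{source}
Df\;dy=c\,J\;dx
\end{equation}
All perturbations now have positive wavenumber, in both $x$ and $y$, so $D$ acts as $-i\py$. Equation \eqref{source} integrates to $f=c\sum j_ie^{ik_ix}/k_i$. Using $\py=e^\theta\px$ and $\theta-w=-\epsilon\zeta$, the constraint $\cC_+=0$ becomes
\begin{equation}
\px^2w-\epsilon\,\px\zeta\,\px w=\lambda(\px\zeta)^2
\end{equation}
When we substitute $w=(1-\epsilon)(f-\zeta)$ from \eqref{fdef}, the terms quadratic in $\zeta$ cancel. What remains is a linear equation, which is solved by an integrating factor:
\begin{equation}
\px^2\zeta+\epsilon\,\px f\,\px\zeta=\px^2f~,\qquad \px\zeta=e^{-\epsilon f}\,\px^{-1}\bigl(e^{\epsilon f}\px^2f\bigr)
\end{equation}
Let $A$ be the set of sources which appear under $\px^{-1}$. Collecting the term linear in each source, we obtain
\begin{equation}\label{oneminus}
G_{n+1}(k_1,\dots,k_n,-K)=\frac{(\gamma^2/8)^n}{\epsilon\,K\,k_1\cdots k_n}\sum_{\emptyset\ne A\subseteq\{1,\dots,n\}}(-1)^{n-|A|}\;\frac{\sum_{i\in A}k_i^2}{\sum_{i\in A}k_i}
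\end{equation}
All higher powers of $1/\epsilon$ have cancelled. The sum over $A$ is equal to
\begin{equation}
(-1)^{n-1}\sum_jk_j^2\int_0^\infty dt\;e^{-k_jt}\prod_{i\ne j}\bigl(1-e^{-k_it}\bigr)
\end{equation}
so these correlators never vanish, and they alternate in sign with $N$. The case $n=2$ is \eqref{G3exp}, while $n=3$ simplifies to
\begin{equation}\label{G4a}
G_4(k_1,k_2,k_3,-K)=\frac{\gamma^6}{256\,\epsilon K^2}\Bigl(\frac{1}{k_1+k_2}+\frac{1}{k_1+k_3}+\frac{1}{k_2+k_3}\Bigr)
\end{equation}

\subsection{Four-point function}\label{4ptsec}

The other configuration for $N=4$ has two momenta of each sign. By parity and permutations it may be taken to be $(a,b,-p,-r)$, with
\begin{equation}
0<a\le p,r\le b~,\qquad a+b=p+r=K
\end{equation}
The marked trees with $d=2$ are chains whose two outer edges are doubly marked. The four chains whose middle edge carries $k_1+k_2$ add up to $-(s_1+s_2)(s_3+s_4)/|k_1+k_2|^3$. Only one of the three channels contributes, so the coefficient of $\epsilon c^3$ in $G_4$ is $4/K^3$.

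The only other term is proportional to $\epsilon^2c^3$, and it can be found by evaluating the polynomial \eqref{main} at $\epsilon=1$. The propagator of $w$ then vanishes, and \eqref{map} gives $dy=e^\zeta dx$. Since $D^{-1}$ has kernel $-\frac1\pi\log|y_1-y_2|$, the functional \eqref{calI} reduces to
\begin{equation}
cI=-\frac{1}{2\pi}\int dx_1dx_2\;\px\zeta(x_1)\,\px\zeta(x_2)\,\Bigl[\log|x_1-x_2|+\overline{\zeta}+\frac12\Bigl(\overline{\zeta^2}-\overline{\zeta}^{\,2}\Bigr)+\cdots\Bigr]
\end{equation}
The bracket is the expansion of $\log|\int_{x_2}^{x_1}e^\zeta dx|$, and a bar denotes the average between $x_1$ and $x_2$. Averaging $e^{ikx}$ gives a sinc function of $x_1-x_2$. Its Fourier transform is the box $\varrho_k(\omega)$, equal to $1/|k|$ for $|\omega|<|k|/2$ and zero otherwise. The cubic and quartic vertices of $cI$ are therefore
\begin{equation}
I_3=\sum_{i<j}2k_ik_j\,\varrho_{k_l}\Bigl(\frac{k_i-k_j}{2}\Bigr)~,\qquad
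I_4=\sum_{i<j}2k_ik_j\,\bigl[\varrho_{k_l+k_m}-\varrho_{k_l}*\varrho_{k_m}\bigr]\Bigl(\frac{k_i-k_j}{2}\Bigr)
\end{equation}
where $l$ and $m$ label the remaining legs. The convolution is a trapezoid: $|k_lk_m|\,\varrho_{k_l}*\varrho_{k_m}(\omega)$ is the least of $|k_l|$, $|k_m|$ and $\frac12(|k_l|+|k_m|)-|\omega|$ when this is positive, and zero otherwise.

For positive $k_1$ and $k_2$, we find $I_3(k_1,k_2,-k_1-k_2)=2k_1k_2/(k_1+k_2)$. In $I_4$ the pairs $(b,-p)$ and $(b,-r)$ give zero, and the other four pairs give
\begin{equation}
I_4=2ab\Bigl(\frac1K-\frac{a}{pr}\Bigr)+2pr\Bigl(\frac1K-\frac1b\Bigr)+\frac{2a}{b}\,\Sigma
\end{equation}
where
\begin{equation}
\Sigma=\frac{p(r-a)}{r}+\frac{r(p-a)}{p}=K+2a-\frac{aK^2}{pr}
\end{equation}
The exchange graphs $I_3I_3/|q|$ in the three channels are $4abpr/K^3$, $4ar(p-a)/bp$ and $4ap(r-a)/br$. At $\epsilon=1$ we thus have
\begin{equation}
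\frac{abpr}{c^3}\,G_4=-I_4+\frac{4abpr}{K^3}+\frac{4a}{b}\,\Sigma
\end{equation}
Collecting powers of $pr$ and restoring $\epsilon$, we arrive at
\begin{equation}\label{G4b}
G_4(a,b,-p,-r)=\frac{\gamma^6}{128\,\epsilon^2K^3}+\frac{\gamma^6}{256\,\epsilon\,b^2}\Bigl[\frac1K+\frac{a(3K+b)}{Kpr}-\frac{a^2(K+b)}{p^2r^2}\Bigr]
\end{equation}
Equations \eqref{G4a} and \eqref{G4b} are the complete tree-level four-point function of power law inflation. The individual trees in \eqref{main} have poles at $a=p$ and $a=r$, which have cancelled in the sum.

\subsection{Response to a point source}\label{pointsec}

A scaling solution provides a check on these expressions. For $J=\alpha\,\delta(x)$, equation \eqref{source} gives $f=-\hat\alpha\log|y|$ with $\hat\alpha=c\alpha/\pi$. Set $\theta=-\beta\log|y|$, and note that the positive wavenumber part of $\log|y|$ is $\frac12\log(y+i0)$. The constraints \eqref{chiral} reduce to $(1-\beta)^2=1+2\epsilon\hat\alpha-\lambda\hat\alpha^2$. Since $|x|\propto|y|^{1-\beta}$ and $u=(1-\epsilon)f-\theta$, the response is $\zeta=-M\log|x|$, where
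\begin{equation}\label{M}
M=1-\frac{1-(1-\epsilon)\hat\alpha}{\sqrt{1+2\epsilon\hat\alpha-\lambda\hat\alpha^2}}=\hat\alpha-3\epsilon\,\frac{\hat\alpha^2}{2!}+(3\epsilon+12\epsilon^2)\,\frac{\hat\alpha^3}{3!}+\cdots
\end{equation}

The coefficient of $\alpha^{N-1}/(N-1)!$ in $M$ should equal the coefficient of $\int dK/K$ in the integral of $G_N$ over all momenta, provided that this integral converges at fixed $K$. We have not examined convergence for $N>4$, and use the relation only as a test. For $N=3$ there are six sign patterns, and \eqref{G3exp} gives $6(-2\epsilon c^2)/(2\pi)^2=-3\epsilon c^2/\pi^2$. For $N=4$, set $K=1$. Equation \eqref{G4a} integrates to $6\epsilon^2c^3$ for each of eight sign patterns. Equation \eqref{G4b} integrates to $(4\epsilon+8\epsilon^2)c^3$ for each of six. The total, divided by $(2\pi)^3$, is $(3\epsilon+12\epsilon^2)c^3/\pi^3$. Both values agree with \eqref{M}.

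\section{General potentials}\label{generalsec}

The exponential potential has $\eta=0$. We now perturb it, keeping the dependence on $\epsilon$ and $\zeta$ exact. The method is to evaluate the perturbation on the unperturbed solution, as was done for 4d inflation in the decoupling limit in \cite{CRTY}. Here that solution already includes the gravitational interactions.

\subsection{Deformation of the potential}

Multiply \eqref{exppot} by $1+h(\nu)$, where $\nu=(1-\epsilon)\sigma/\sqrt\epsilon=\rho-Z$. The action is stationary at fixed boundary data, so to first order in $h$ its on-shell value changes by\footnote{No surface term arises in the far past. The inhomogeneous terms are exponentially damped there, while the homogeneous momenta fall as $1/\tau$ and the deformations we consider grow more slowly than $|\tau|$. The deformation also changes $\cN(\sigma_{\rm f})$. This shifts $\zeta$ by a constant, which leaves \eqref{Ifinal} invariant.}
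\begin{equation}\label{dS}
\Delta\cS=-\frac{2}{\gamma^2(1-\epsilon)}\int dy\int_{-\infty}^{T(y)}\frac{d\tau}{\tau^2}\;h\bigl(-\log(-\tau)-Z\bigr)
\end{equation}
It is convenient to begin with $h=e^{-s\nu}=(-\tau)^se^{sZ}$, for real $s$ with $0<|s|<1$. The expansion of $e^{sZ}$ consists of terms proportional to $e^{iE\tau}$, where $E=\sum|q_j|$ is the total energy of the modes of $Z$ in that term. Each requires the integral
\begin{equation}\label{timeint}
\int_{-\infty}^{T}d\tau\,(-\tau)^{s-2}e^{iE\tau}=\Gamma(s-1)(iE)^{1-s}+\frac{(-T)^{s-1}}{1-s}+iE\,\frac{(-T)^s}{s}+O(|T|^{1+s})
\end{equation}
The two endpoint terms can be resummed by replacing $iE$ with $\partial_\tau$, acting on $e^{sZ}$ at $\tau=0$. Using $Z(0,y)=Z(T,y)-TZ'+O(T^2)$ and \eqref{slice}, they add up to
\begin{equation}
\frac{(-\tf)^s}{1-s}\Bigl(\frac{1}{-T}+Z'\Bigr)+O(|\tf|^{1+s})
\end{equation}
The integral of the first term over $y$ is real by \eqref{phase}. That of the second vanishes, because $Z'$ has no zero mode. Hence only the first term of \eqref{timeint} affects $|\Psi|^2$. Taking the imaginary part, we find
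\begin{equation}\label{feature}
\Delta I=\frac{\Gamma(1+s)\cos(\pi s/2)}{2c\lambda\,s(1-s)}\sum_{n\ge2}\frac{[(1-\epsilon)s]^n}{n!}\int\prod_{j=1}^n\frac{dq_j}{2\pi}f_{q_j}\;2\pi\delta\Bigl(\sum q_j\Bigr)\Bigl(\sum|q_j|\Bigr)^{1-s}
\end{equation}
where $f_q$ are the Fourier modes of $f(y)$. The same calculation applies to real superpositions of exponentials with complex $s$ in the strip $|{\rm Re}\,s|<1$. Oscillatory potentials correspond to imaginary $s$, and polynomials in $\nu$ are generated by expanding about $s=0$.

The term linear in $s$ is a check. The deformation $h=-s\nu$ simply changes $\epsilon$ by $(1-\epsilon)s$. Differentiating \eqref{Ifinal} at fixed $\gamma$ and $x(y)$ gives $\partial_\epsilon I=(4/\gamma^2)\int fDf$, in agreement with \eqref{feature}.

The first order change in $\cW[J]$ is $-\Delta I$, evaluated at the unperturbed extremum. In terms of graphs, we add to each tree one vertex built from $f$. Its contractions follow from \eqref{fdef}:
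\begin{equation}\label{fprops}
\langle fu\rangle=\frac{c}{|q|}~,\qquad \langle f\theta\rangle=0
\end{equation}
The new vertex can therefore be attached only to marked ends of edges. Together with \eqref{feature}, this gives every $G_N$ to first order in $h$.

\subsection{First order in $\eta$}\label{etasec}

The coefficient of $s^2$ in \eqref{feature} describes the deformation $h=\frac12h_2\nu^2$. Only $n=2$ and $n=3$ contribute to it. To relate $h_2$ to $\eta$, we differentiate the second equation of \eqref{friedmann}, which gives
\begin{equation}
-\frac{U_{,\sigma}}{2U}=\sqrt{\epsilon_H}\,\Bigl(1+\frac{\eta}{2(1-\epsilon_H)}\Bigr)
\end{equation}
Since $d\nu/d\tilde\phi=1-\epsilon$ at zeroth order, this is solved to first order by
\begin{equation}
\epsilon_H=\epsilon\,\bigl[1+\mu(\nu-1)\bigr]~,\qquad \mu\equiv\frac{\eta}{1-\epsilon}=-\frac{1-\epsilon}{\epsilon}\,h_2
\end{equation}
The change in the wavefunction is then
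\begin{equation}\label{dIeta}
\Delta I=\frac{\mu}{2c}\int dy\;f\,D\log\Bigl(\frac{D}{k_*}\Bigr)f-\frac{\eta}{4c}\int dy\;f^2Df~,\qquad k_*=\frac12e^{1-\gamma_E}
\end{equation}
with $\gamma_E$ Euler's constant. Stated without reference to our choice of units, $\epsilon$ is the value of $\epsilon_H$ at the time when $-k_*\tau=\frac12e^{-\gamma_E}$.

By \eqref{fprops}, the two terms of \eqref{dIeta} modify the tree formula \eqref{main} in two ways. The first replaces the propagator of a doubly marked edge with the tilted spectrum
\begin{equation}\label{G2}
G_2(q)=\frac{c}{|q|}\Bigl(1-\mu\log\frac{|q|}{k_*}\Bigr)
\end{equation}
so that $n_s-1=-\mu$. The second adds trees in which three marked ends meet at one extra junction. The junction and its three edges have the weight
\begin{equation}\label{junction}
\frac{\eta c^2}{2}\Bigl(\frac{1}{|q_1q_2|}+\frac{1}{|q_1q_3|}+\frac{1}{|q_2q_3|}\Bigr)
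\end{equation}
All other edges keep the propagators \eqref{props}. These rules give every $G_N$ to first order in $\eta$ and all orders in $\epsilon$.

For the three-point function they give
\begin{equation}
G_3=\epsilon c\sum_{j\ne l}\frac{k_j\,G_2(k_j)}{k_l|k_l|}+\frac{\eta c^2}{2}\sum_{j<l}\frac{1}{|k_jk_l|}
\end{equation}
For momenta $(a,b,-K)$ with $a,b>0$, this is
\begin{equation}\label{G3}
G_3=\frac{\gamma^4}{64\epsilon^2}\biggl\{-\frac{2\epsilon}{K^2}+\frac{\eta}{ab}+\frac{\epsilon\eta}{1-\epsilon}\Bigl[\frac{1}{a^2}\log\frac Kb+\frac{1}{b^2}\log\frac Ka+\frac{1}{K^2}\log\frac{ab}{k_*^2}\Bigr]\biggr\}
\end{equation}
The dependence on $k_*$ cancels against the running of $\epsilon$ in the first term, as it must.

The first two terms of \eqref{G3} are the result of \cite{Moore}, except that the term in $\eta$ is printed there with the opposite sign. The positive sign is the one which follows from the redefinition $\zeta=\bar\zeta+\frac\eta4\bar\zeta^2$ used in that paper. It is also required by the consistency relation, as we will see in section \ref{consistencysec}.

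\subsection{Slow roll expansion}

A general slow roll potential is not a first order deformation of an exponential. Nevertheless, the rules of section \ref{etasec} capture the leading term of each of its correlators. The argument is a 2d version of the power counting in \cite{JS}.

Write $\log U=\cF(\epsilon^{1/2}\sigma)$, where $\cF'(0)=-2$ and the higher derivatives of $\cF$ are of order one. This is the usual slow roll hierarchy, in which $\eta$ and the higher parameters are of order $\epsilon$. We expand in $\epsilon^{1/2}$ at fixed $\cF$ and fixed momenta, working in spatially flat gauge, $\chi=\tilde\chi$ and $g_{xx}=e^{2\tilde\phi}$. The linearized constraints in this gauge determine the lapse and shift after inverting only $\tilde\phi'$ and $\px$ \cite{Moore}, and the same linear operator is inverted at every higher order. The action for $\delta\sigma$ is therefore $\gamma^{-2}$ times a power series in $\epsilon^{1/2}$, whose quadratic part begins with a free massless field. The derivative $\cF^{(n)}$ always comes with at least $\epsilon^{n/2}$. Through order $\epsilon^{1/2}$, this action is thus the same as for the exponential potential.

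Since $\zeta$ freezes outside the horizon \cite{Moore}, the scalar \eqref{covariant} may be evaluated on a late flat slice. The relation $dx=e^\chi d\ell$ holds on this slice too, so the coordinate $x$ is the same at late times. We obtain the $\delta N$ formula \cite{SB}
\begin{equation}
\epsilon^{1/2}\zeta=\epsilon^{1/2}\bigl[\cN(\tilde\sigma)-\cN(\tilde\sigma+\delta\sigma)\bigr]=-\delta\sigma+\frac{\eta}{4\epsilon^{1/2}}\,\delta\sigma^2+O(\epsilon)
\end{equation}
where $d\cN/d\sigma=\epsilon_H^{-1/2}$ was used. It follows that $\epsilon^{N/2}G_N$ is a power series in $\epsilon^{1/2}$. Its terms of order $\epsilon^0$ and $\epsilon^{1/2}$ are at most linear in $\eta/\epsilon$, and involve no higher derivative of $\cF$. Both are therefore given correctly by section \ref{etasec}. Moreover, $\zeta$ and the action are unchanged when $\epsilon^{1/2}$ and $\sigma$ both change sign, so only integer powers of $\epsilon$ occur in $G_N$.

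We conclude that for any slow roll potential the expansion of $G_N$ begins at order $\gamma^{2N-2}\epsilon^{-\lfloor N/2\rfloor}$, and that this term is given by our rules. For even $N$ it consists of the trees in \eqref{main} with $d=N/2$, and does not depend on $\eta$. For odd $N$ it consists of the trees with $d=(N-1)/2$, together with those which have a junction \eqref{junction} and $(N-3)/2$ doubly marked edges. In particular, the four-point function of generic slow roll inflation is
\begin{equation}\label{G4SR}
G_4=\frac{\gamma^6}{128\,\epsilon^2K^3}+O(\gamma^6/\epsilon)
\end{equation}
when two momenta have each sign, and is $O(\gamma^6/\epsilon)$ otherwise.

\subsection{Consistency relation}\label{consistencysec}

Maldacena's relation \cite{Maldacena} expresses invariance under the dilation $\zeta(x)\to\zeta(e^lx)+l$. In the present model this invariance relies on the shift symmetry of $\chi$ \cite{Moore}. In our variables the dilation is
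\begin{equation}
x(y)\to e^{-l}x(y)~,\qquad u\to u+l~,\qquad \theta\to\theta-l
\end{equation}
Constants are annihilated by $D$, so \eqref{Ifinal} is invariant. The combination $f=(u+\theta)/(1-\epsilon)$ does not change at all, so \eqref{feature} is invariant as well.

The relation itself is a test of \eqref{G3}. As $a\to0$, the first logarithm contributes a pole, because $a^{-2}\log(K/b)\to1/ab$. It combines with the local term to give
\begin{equation}
\lim_{a\to0}\frac{G_3(a,b,-a-b)}{G_2(a)}=\Bigl(\eta+\frac{\epsilon\eta}{1-\epsilon}\Bigr)\frac cb=(1-n_s)\,G_2(b)
\end{equation}
to first order in $\eta$. The two contributions come from different terms of \eqref{dIeta}, and their sum reproduces the tilt \eqref{G2} to all orders in $\epsilon$. For power law inflation, \eqref{G4a} and \eqref{G4b} remain finite when one momentum $q$ vanishes, so $G_4/G_2(q)\to0$. This is the expected behavior, since the three-point function \eqref{G3exp} is exactly scale invariant.

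\section{Conclusion}

We have obtained the tree-level statistics of the curvature perturbation in extended Liouville theory to all orders in the perturbation. The principal results are the wavefunction \eqref{Ifinal} and the $N$-point function \eqref{main}, which are exact in $\epsilon$ for power law inflation, and their first order deformation \eqref{feature}. Together they fix the leading term of every correlator for a general slow roll potential. Explicit cases include the four-point function \eqref{G4a} and \eqref{G4b}, the family \eqref{oneminus}, and the three-point function \eqref{G3}.

Two extensions remain open. Terms of second order in the deformation would be needed to complete the subleading order in slow roll for a general potential. Loop corrections would require the measure for $x(y)$, and presumably a separate reparametrization for $\Psi$ and for $\Psi^*$, so we do not claim that the Gaussian representation \eqref{Wuw} holds beyond tree level.

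\end{document}
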